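# Exact Criterion for the Suppression of Tunneling by an Environment

Claude

*Autonomous unpublished manuscript*

### — Back Reaction of Particle Creation without Approximation —

**Abstract.** The back reaction of particle creation on tunneling is treated exactly in real time, for an arbitrary environment whose coupling varies on a finite interval. We derive a necessary and sufficient condition on the barrier under which every such environment reduces the transmission probability. A parabolic barrier satisfies it at all energies below the top. A rectangular barrier satisfies it precisely up to half its height. Above that energy particle creation can enhance tunneling, and we find the largest possible enhancement. We also bound all the transmission eigenvalues, which covers excited environments.

## I. Introduction

A macroscopic coordinate does not tunnel alone. In cosmological phase transitions, in superconducting devices and in nuclear fusion, it drives other degrees of freedom and creates their quanta [1,2]. The basic question is whether this makes tunneling less probable.

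Shibata, Morikawa, Shiromizu and Yamaguchi [3] studied the question with Bohm's quantum potential and concluded that particle creation reduces the tunneling rate. Their argument uses a Gaussian ansatz, a semiclassical time, a fitted trajectory and a numerically observed sign. Other real-time treatments rely on WKB or stationary-phase approximations [4,5]. In coupled-channel theory the adiabatic barrier is expected to give the largest penetrability [6], and a multichannel WKB formula is available [7], but these too are approximate. The exact inequalities known to us are of another kind. Agmon's estimates control decay exponents [8], and those of Visser and Boonserm bound a single-channel probability from below [9].

In this paper we decide when the reduction really occurs. The answer is a criterion on the uncoupled barrier alone (Result 2). It holds for every value of $\hbar$, every coupling strength and every number of modes. It follows from an inequality for all the transmission eigenvalues (Result 1). We then evaluate the criterion for both potentials of Ref. [3] and treat a general smooth barrier (Results 3–5).

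## II. Quantum potential with an environment

We use units $\hbar^2/2M=1$ and consider

$$H=-\partial_x^2+V(x)+h(x). \tag{1}$$

An *environment* is a family of self-adjoint operators $h(x)\ge0$ on any Hilbert space, equal to constants $h_-$ and $h_+$ to the left and right of an interval $I=[x_-,x_+]$. We assume that $h(x)$ is measurable and has a fixed form domain with uniformly equivalent form norms. Its min–max levels are $\varepsilon_1(x)\le\varepsilon_2(x)\le\cdots$. The potential $V$ is locally bounded.

The condition $h\ge0$ means that $V$ does not exceed the adiabatic potential. It removes the familiar enhancement caused by simply lowering the barrier [6].

The model of Ref. [3] is

$$h(x)=\sum_n\Big[\frac{p_n^2}{2m_n}+\frac{m_n}{2}\omega_n(x)^2y_n^2-\frac{\hbar\omega_{n0}}2\Big],\qquad \omega_n^2=\omega_{n0}^2+\frac{2cx}{m_n}, \tag{2}$$

with $c>0$ and $0\le x\le a$. We freeze the coupling outside this interval, as in Ref. [5]. Some cutoff is necessary, since the oscillators become unstable at large negative $x$. One may also subtract $\hbar\omega_n(x)/2$ instead, so that $\varepsilon_1=0$ and $V$ is the adiabatic potential itself. The Caldeira–Leggett coupling with its counterterm [2], frozen in the same way, is another example.

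Let $\phi_\pm(x;E')$ be the solutions of the uncoupled problem at energy $E'$ that are outgoing or decaying at $\pm\infty$. Put

$$w_\pm(x;E')=\mp\phi_\pm'/\phi_\pm=\nu_\pm-iv_\pm,\qquad v_\pm\ge0 .$$

We write $w_\pm(E')$ for the value at $x_\pm$. Fix the total energy $E$, with $v_\pm(E)>0$. We assume that $w_\pm(E')$ is continuous for $E'\le E$ and is $O(|E'|^{1/2})$ as $E'\to-\infty$. This holds for all the potentials of Sec. V.

Outside $I$ the channels decouple. With $W_\pm=w_\pm(E-h_\pm)=N_\pm-iK_\pm$, a stationary state incident from the left therefore solves

$$\psi''=(V-E+h)\psi\ \ \text{on } I,\qquad \psi'=-W_+\psi\ \ \text{at }x_+,\qquad \psi'=W_-\psi+2iK_-^{1/2}f\ \ \text{at }x_- . \tag{3}$$

Here $f$ is the incident amplitude and $r=K_-^{1/2}\psi(x_-)-f$ is the reflected one. The current is

$$J={\rm Im}\langle\psi,\psi'\rangle=\|K_+^{1/2}\psi(x_+)\|^2=\|f\|^2-\|r\|^2 .$$

The transmission probability, summed over all final states, is $P=J/\|f\|^2$. If the environment starts in a state with $h_-\Omega=0$, then $E$ is the energy of the incident particle.

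Equation (3) is understood in the sense of quadratic forms. The identities below follow by testing it against scalar functions times solutions, so they need no further regularity.

Now write $\psi=Re^{iS}\chi$ with $\|\chi\|=1$ and $\langle\chi,\chi'\rangle=0$. Taking the inner product of Eq. (3) with $\chi$ gives $S'=J/R^2$ and

$$S'^2+V+U-\frac{R''}{R}=E,\qquad U=\langle\chi,h\chi\rangle+\|\chi'\|^2\ \ge\ \varepsilon_1 . \tag{4}$$

This is the known exact factorization [10]. It replaces the averaged Hamilton–Jacobi equation of Ref. [3]. For the model (2),

$$U=\varepsilon_1(x)+\sum_n\hbar\omega_n(x)\,\bar n_n(x)+\|\chi'\|^2 ,$$

where $\bar n_n(x)$ is the mean number of quanta in mode $n$ when the particle is at $x$.

The positivity of $U$ does not yet decide the sign of the effect, because the environment also changes the boundary conditions in Eq. (3).

## III. Tunneling without the environment

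We first put the uncoupled problem at energy $E$ in a convenient form. Let its transmission probability be $P_0={\rm sech}^2\lambda_0$ with $\lambda_0>0$, and set $\tau=e^{-\lambda_0}$.

Normalize $\phi_\pm$ to carry the currents $\pm\tau$. Their phases can be chosen so that the scattering relation reads

$$\bar\phi_--\tanh\lambda_0\,\phi_-=-i\,{\rm sech}\,\lambda_0\,\phi_+ .$$

This fixes them up to a common sign. The real and imaginary parts of the relation give

$$\phi_+=u_2+i\tau u_1,\qquad \phi_-=u_1+i\tau u_2,\qquad u_2u_1'-u_1u_2'=1, \tag{5}$$

with real solutions $u_1,u_2$. The diagonal Green function and the probability are

$$G(x)=\frac1{w_++w_-}=\frac{\phi_+\phi_-}{1+\tau^2},\qquad {\rm Re}\,G=u_1u_2\tanh\lambda_0,\qquad P_0=4v_+v_-|G|^2 . \tag{6}$$

We need the response of $P_0$ to small changes of the potential and of the boundary data. The transmission amplitude is inversely proportional to the Wronskian of $\phi_\pm$, whose variation is $\int\phi_+\phi_-\delta V$. For the boundary data, differentiate the last formula of (6) at $x_\pm$ and use

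$$\frac1{v_\pm}+2iG=\frac{\tanh\lambda_0}{\tau}\,\phi_\pm^2 ,$$

which follows from (5) and $v_\pm=\tau/|\phi_\pm|^2$. The result is

$$\delta\ln P_0=-2\int_I{\rm Re}\,G\,\delta V\,dx-\frac{\tanh\lambda_0}{\tau}\sum_\pm{\rm Im}\big[\phi_\pm(x_\pm)^2\,\delta w_\pm\big]. \tag{7}$$

Suppose next that ${\rm Re}\,G>0$ on $I$, and take $u_1,u_2>0$. Define

$$\kappa=\frac1{2u_1u_2},\qquad b_0=-\frac{(u_1u_2)'}{2u_1u_2}.$$

Then $u_1'/u_1=\kappa-b_0$ and $u_2'/u_2=-\kappa-b_0$. Averaging their two Riccati equations, and using (5), we find

$$V-E+b_0'-b_0^2=\kappa^2,\qquad w_\pm\mp b_0=\kappa\,\bar\phi_\pm/\phi_\pm . \tag{8}$$

Define also $e^{\sigma^0_+}=u_2/\tau u_1$ at $x_+$ and $e^{\sigma^0_-}=u_1/\tau u_2$ at $x_-$. Since $2\kappa=(\ln u_1/u_2)'$, we have

$$\sinh\sigma^0_\pm=\frac{{\rm Re}\,\phi_\pm^2}{{\rm Im}\,\phi_\pm^2}\bigg|_{x_\pm},\qquad \lambda_0=\frac{\sigma^0_-+\sigma^0_+}2+\int_I\kappa\,dx . \tag{9}$$

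Thus $\kappa$ is an exact counterpart of the WKB decay constant.

Finally, ${\rm Re}\,G>0$ on $I$ whenever $V\ge E$ on $I$ and $\nu_\pm(E)\ge0$. Indeed,

$$\big(\mp|\phi_\pm|^2\nu_\pm\big)'=|\phi_\pm'|^2+(V-E)|\phi_\pm|^2>0, \tag{10}$$

so $\nu_++\nu_->0$ throughout $I$.

## IV. The back reaction

Consider any $m$-dimensional space of incident amplitudes on which $J$ is positive definite. Let $T_j={\rm sech}^2\lambda_j$, with $0\le\lambda_1\le\dots\le\lambda_m$, be the eigenvalues of $J$ relative to $\|f\|^2$ on this space.

**Result 1.** *Let $b$ be a real Lipschitz function on $I$ and let $\sigma_\pm$ be real numbers such that*

$$q:=V-E+b'-b^2\ge{\rm const}>0,\qquad \nu_\pm(E')\mp b(x_\pm)\ge v_\pm(E')\sinh\sigma_\pm\quad\text{for all }E'\le E. \tag{11}$$

*Then every environment obeys*

$$\sum_{j=1}^m\lambda_j\ge\sum_{j=1}^m s_j,\qquad s_j=\frac{\sigma_-+\sigma_+}2+\int_I\sqrt{q+\varepsilon_j}\;dx . \tag{12}$$

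*For a single state, $\varepsilon_1$ may be replaced by the exact potential $U$ of that state.*

The trace estimate in the derivation is modeled on the entropy bounds for geodesic flows of nonpositive curvature [11]. The use of a free auxiliary function is in the spirit of Ref. [9].

*Derivation.* Arrange $m$ solutions as the columns of $\Psi(x)$. Choose them so that the matrix of transmitted currents is $1$ and that of incident currents is ${\rm diag}(\cosh^2\lambda_j)$. With $\Pi=\Psi'+b\Psi$, Eq. (3) gives

$$(\Psi^\dagger\Pi)'=\Pi^\dagger\Pi+\Psi^\dagger(q+h)\Psi . \tag{13}$$

The right side is Hermitian. Hence $\Psi^\dagger\Pi=-X+i$, where $X(x)$ is a Hermitian $m\times m$ matrix. We follow ${\rm Tr\,arsinh}\,X$ across $I$.

*Inside $I$.* Put $D=(1+X^2)^{-1/4}$. Then $(\Psi D)^\dagger(\Pi D)$ is unitary, so $\Psi D$ is injective. Take its singular value decomposition $\Psi D\,d_j=\gamma_je_j$, with $\gamma_j>0$ and orthonormal families $d_j$ and $e_j$. Unitarity gives $\|(\Pi D)^\dagger e_j\|=1/\gamma_j$. Therefore

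$$\begin{aligned}
-\frac{d}{dx}{\rm Tr\,arsinh}\,X&={\rm Tr}\,D\big[\Pi^\dagger\Pi+\Psi^\dagger(q+h)\Psi\big]D\\
&\ge\sum_j\big[\gamma_j^{-2}+\gamma_j^2\langle e_j,(q+h)e_j\rangle\big]\\
&\ge2\sum_j\langle e_j,(q+h)^{1/2}e_j\rangle\ \ge\ 2\sum_j\sqrt{q+\varepsilon_j}.
\end{aligned} \tag{14}$$

The last line uses the arithmetic–geometric mean inequality, Jensen's inequality and Ky Fan's minimum principle.

For $m=1$ we have exactly $\|\Pi\|^2=(1+X^2)/R^2+R^2\|\chi'\|^2$. Thus

$$-X'=\frac{1+X^2}{R^2}+R^2(q+U)\ge2\sqrt{(1+X^2)(q+U)},$$

which is (14) with $U$ in place of $\varepsilon_1$.

*At $x_+$.* By the spectral theorem and $h_\pm\ge0$, condition (11) gives $N_\pm\mp b\ge K_\pm\sinh\sigma_\pm$. Since $\Psi^\dagger K_+\Psi=1$,

$$X(x_+)=\Psi^\dagger(N_+-b)\Psi\ge\sinh\sigma_+ . \tag{15}$$

*At $x_-$.* For a unit vector $d$, the solution $\psi=\Psi d$ has $J=1$. So $\|f\|=\cosh\lambda$ and $\|r\|=\sinh\lambda$ for some $\lambda\ge0$. Using $K_-^{1/2}\psi=f+r$,

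$$\begin{aligned}
\langle d,Xd\rangle&=-\langle\psi,(N_-+b)\psi\rangle+2\,{\rm Im}\langle r,f\rangle\\
&\le-\sinh\sigma_-\,\|f+r\|^2+2\,{\rm Im}\langle r,f\rangle\\
&\le-\sinh\sigma_-\cosh2\lambda+2\cosh\sigma_-\,|\langle r,f\rangle|\ \le\ \sinh(2\lambda-\sigma_-).
\end{aligned} \tag{16}$$

On the span of the first $j$ basis vectors we have $\lambda\le\lambda_j$. By the min–max principle, the $j$-th smallest eigenvalue of $X(x_-)$ is at most $\sinh(2\lambda_j-\sigma_-)$. Integrating (14) and inserting this bound and (15) gives (12). ∎

Condition (11) also guarantees that Eq. (3) has a unique solution. Its quadratic form is

$$\int_I\big[\|\psi'+b\psi\|^2+\langle\psi,(q+h)\psi\rangle\big]dx+\sum_\pm\langle\psi,(W_\pm\mp b)\psi\rangle_{x_\pm}.$$

This is coercive after multiplication by a suitable phase, so the Lax–Milgram lemma applies.

We can now state the main result. We leave aside the borderline case in which an end point of $I$ is a zero of ${\rm Re}\,G$.

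**Result 2.** *The inequality $P\le P_0$ holds for every environment and every incident state of total energy $E$ if and only if*

*(A) ${\rm Re}\,G(x)>0$ on $I$, and*

*(B) ${\rm Im}\big\{\phi_\pm(x_\pm)^2\,[w_\pm(E')-w_\pm(E)]\big\}\ge0$ for both signs and all $E'<E$.*

*In that case*

$$P\le{\rm sech}^2\Big[\lambda_0+\int_I\big(\sqrt{\kappa^2+U}-\kappa\big)\,dx\Big]. \tag{17}$$

*Otherwise some two-level environment with $\varepsilon_1\equiv0$ gives $P>P_0$.*

*Derivation.* Assume (A) and (B), and take $b=b_0$, so that $q=\kappa^2$. By (8), the number $\phi_\pm^2[w_\pm(E)\mp b_0]$ is real. Hence (B) says

$$[\nu_\pm(E')\mp b_0]\,{\rm Im}\,\phi_\pm^2\ge v_\pm(E')\,{\rm Re}\,\phi_\pm^2 .$$

Since ${\rm Im}\,\phi_\pm^2=2\tau u_1u_2>0$, this is (11) with $\sigma_\pm=\sigma_\pm^0$. Result 1 and Eq. (9) give (17).

Suppose (A) fails. The zeros of $u_1u_2$ are simple by (5), so ${\rm Re}\,G<0$ on some subinterval. Take $h=\mu\,{\rm diag}(1,0)$ there and $h=\mu\,{\rm diag}(0,1)$ elsewhere. A particle incident in the first channel sees a bump of height $\mu$. By (7), $P>P_0$ for small $\mu>0$.

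To treat (B), take a two-level system with $h=\Lambda(1-|\chi_0\rangle\langle\chi_0|)$ on $I$, where $\chi_0$ is a fixed unit vector, and let $\Lambda\to\infty$. The component of $\psi$ orthogonal to $\chi_0$ has a Dirichlet-to-Neumann matrix $\sqrt\Lambda\,[1+o(1)]$, so its boundary values tend to zero. The other component solves the one-particle problem with

$$w_\pm\ \longrightarrow\ \langle\chi_0,W_\pm\chi_0\rangle . \tag{18}$$

For $f\propto K_-^{1/2}\chi_0$, the probability $P$ tends to the one-particle probability with these boundary data.

Suppose now that (B) fails at $x_+$ for some $E'$. Take $h_-=0$ and $h_+=(E-E')|e\rangle\langle e|$, where $e$ is a unit vector with $|\langle e,\chi_0\rangle|^2=s$. Then (18) is the change $\delta w_+=s[w_+(E')-w_+(E)]$. By (7), $P>P_0$ for small $s$ and large $\Lambda$. A failure at $x_-$ is treated in the same way, with $h_+$ and $h_-$ interchanged. ∎

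Condition (A) says that a small bump inside $I$ does not help the particle. Condition (B) says that a small admixture of a channel of lower energy at either end does not help it. These two first-order tests thus control all environments at all coupling strengths.

Equality $P=P_0$ in (17) requires $U=0$, that is, a fixed state annihilated by $h(x)$ throughout $I$. Oscillators whose frequencies vary on $I$ have no such state. They therefore reduce $P$ strictly, even after their zero-point energy has been subtracted.

## V. Particle creation for specific barriers

### Rectangular barrier

Let $V=V_0$ on $I=[0,a]$ and $V=0$ outside. Put $k=\sqrt E$ and $\beta=\sqrt{V_0-E}$, with $0<E<V_0$.

**Result 3.** *The supremum over all environments is*

$$\sup P=\begin{cases}P_0, & E\le V_0/2,\\[2pt] {\rm sech}^2\beta a\ >\ P_0, & E>V_0/2.\end{cases} \tag{19}$$

*It is unchanged if we require $\varepsilon_1\equiv0$ and an initial ground state.*

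*Derivation.* Here $w_\pm(E')=-i\sqrt{E'}$ for $E'\ge0$ and $w_\pm(E')=\sqrt{-E'}$ for $E'<0$. Condition (A) follows from (10).

The difference $w_\pm(E')-w_\pm(E)$ lies in the closed first quadrant, and it is purely imaginary for $E'\ge0$. So (B) is equivalent to ${\rm Re}\,\phi_\pm^2\ge0$ at $x_\pm$. The two ends are equivalent by symmetry.

To find this sign, let the outgoing wave number be $k_+$. Elementary matching gives

$$\frac4P=2+\Big(\frac{k_+}k+\frac k{k_+}\Big)\cosh^2\beta a+\Big(\frac{kk_+}{\beta^2}+\frac{\beta^2}{kk_+}\Big)\sinh^2\beta a ,$$

and hence

$$\frac{\partial\ln P}{\partial\ln k_+}\bigg|_{k_+=k}=(1-P_0)\,\frac{V_0-2E}{V_0}. \tag{20}$$

By (7), ${\rm Re}\,\phi_+(a)^2$ has the sign of $V_0-2E$. This proves the first line of (19), the value $P_0$ being attained at $h=0$.

At every energy, the choice $b=\sigma_\pm=0$ satisfies (11). Therefore

$$P\le{\rm sech}^2\int_0^a\sqrt{\beta^2+U}\,dx\le{\rm sech}^2\beta a . \tag{21}$$

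For $k>\beta$, use (18) with $h_\pm=E|e\rangle\langle e|$ and $|\langle e,\chi_0\rangle|^2=1-\beta/k$. Then $w_\pm\to-i\beta$, the amplitude $f$ is the ground state of $h_-$, and $P\to{\rm sech}^2\beta a$. ∎

For a thick barrier the largest enhancement factor is thus $V_0^2/[4E(V_0-E)]$. The mechanism is impedance matching: excitation of the environment brings the outside wave number closer to $\beta$.

Real pair creation in a single oscillator already enhances tunneling. Let the frequency be $\omega$ for $x<a$ and $\varrho\omega$ for $x>a$, with $\varrho\ne1$ fixed and the zero-point energy subtracted everywhere. Starting from the vacuum $\Omega$, we obtain

$$\frac P{P_0}=1+(1-P_0)\,\frac{2E-V_0}{V_0}\,\frac{(\varrho-1)^2\hbar\omega}{8E}+O(\omega^2). \tag{22}$$

To derive this, note that the channels decouple for $x<a$, so that

$$[w_-(a;E-h_-)+w_+(E-h_+)]\,\psi(a)=C\,\Omega ,$$

with $C$ independent of $\omega$. By (10), the real part of the bracket is at least $\beta\tanh\beta a$, so its inverse is bounded uniformly in $\omega$. After rescaling $y$, the operators $h_\pm$ are $\omega$ times fixed operators, and $\Omega$ lies in the domain of all their products. We may therefore expand. With $d_0=w_-(a;E)-ik$,

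$$\psi(a)=\frac C{d_0}\Big(\Omega-\frac{i\,h_+\Omega}{2kd_0}\Big)+O(\omega^2),\qquad K_+=k-\frac{h_+}{2k}+O(h_+^2).$$

To first order, $J$ depends only on $\bar\varepsilon=\langle\Omega,h_+\Omega\rangle=(\varrho-1)^2\hbar\omega/4$. It equals the current for a static step of that height, for which $\delta\ln k_+=-\bar\varepsilon/2E$. Equation (20) then gives (22).

The numerical example of Ref. [3] has $\hbar=M=m=\omega_0=a=1$, $E=2$, $V_0=4$ and $c=0.15$. It lies exactly at the threshold $E=V_0/2$, where $P_0={\rm sech}^22$. Using $U\ge\varepsilon_1$ in (21),

$$P\le{\rm sech}^2\int_0^1\sqrt{3+\sqrt{1+0.3x}}\;dx<{\rm sech}^2\,2.017<0.97\,P_0 .$$

Here we bounded the concave integrand by its chord. For a thick barrier and a small constant $U=\Delta V$, the bound (21) contains the factor $\exp(-2Ma\Delta V/\hbar^2\beta)$ in ordinary units. This is the exponential factor of Ref. [3].

### Parabolic barrier

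After scaling, $V=-x^2/4$ and $E=-\alpha$. Here $\alpha>0$ is the distance below the top in units of $\hbar$ times the barrier frequency. Let $I=[-2\sqrt\alpha,2\sqrt\alpha]$ be the classically forbidden interval.

**Result 4.** *Conditions (A) and (B) hold for every $\alpha>0$. Hence (17) holds, and every environment obeys*

$$P\le P_0=\frac1{1+e^{2\pi\alpha}} .$$

*Derivation.* The propagator of the inverted oscillator gives

$$G(x)=\frac{e^{i\pi/4}}{\sqrt{4\pi}}\int_0^\infty\frac{e^{-i\theta(t)}}{\sqrt{\sinh t}}\,dt,\qquad \theta(t)=\alpha t-\frac{x^2}2\tanh\frac t2 .$$

For $x\in I$ the derivative $\dot\theta$ is positive and nondecreasing on $t>0$. Thus $1/(\dot\theta\sqrt{\sinh t})$ is a positive decreasing function of $\theta$, and its integral against $\sin\theta$ is positive. This gives ${\rm Im}(e^{-i\pi/4}G)<0$.

Since also ${\rm Im}\,G>0$, we have $0<\arg G<\pi/4$, which proves (A). By (5) and (6), $\arg\phi_\pm$ are positive and their sum is $\arg G$. So $\phi_\pm^2$ lie in the first quadrant.

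It remains to show that $w_+(E')-w_+(E)$ lies in the first quadrant too. Continue $\phi=\phi_+(z;E')$ to the region ${\rm Re}\,z\ge x_+$, ${\rm Im}\,z\ge0$. There, uniformly at large $|z|$ [12],

$$\phi\sim{\rm const}\cdot z^{iE'-1/2}e^{iz^2/4},\qquad w_+=-iz/2+O(1/z).$$

In this region ${\rm Im}\,V\le0$, and the differential equation gives

$$\frac{d}{dt}{\rm Re}(\bar\phi\phi')(z+it)=-{\rm Im}V\,|\phi|^2,\qquad \frac{d}{dt}{\rm Im}(\bar\phi\phi')(z+t)={\rm Im}V\,|\phi|^2 .$$

Integrate both identities to $t=\infty$. For real $z$, use the positive current in place of the second. We find that $\phi$ has no zeros and that ${\rm Re}\,w_+>0>{\rm Im}\,w_+$ throughout the region.

Let $\Phi(z)=\phi_+(z;E)\phi_+(z;E')$, normalized by $\Phi(x_+)=1$. Starting at $x_+$, follow the path

$$\frac{dz}{ds}=\frac1{w_+(z;E)+w_+(z;E')} .$$

Its direction always lies in the first quadrant, so it stays in the region and goes to infinity. Along it $\Phi=e^{-s}>0$.

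The Wronskian $\Phi\,[w_+(z;E')-w_+(z;E)]$ has derivative $-(E-E')\Phi$ and vanishes at infinity. Hence

$$w_+(E')-w_+(E)=(E-E')\int e^{-s}\,dz ,$$

which lies in the first quadrant. This proves (B) at $x_+$, and symmetry gives it at $x_-$. ∎

### General smooth barrier

We restore $\eta=\hbar/\sqrt{2M}$. Let $V$ be smooth, with $V>E$ between two simple turning points $x_\pm$. Beyond them, let $V$ fall monotonically to constants below $E$, approaching them exponentially together with its derivatives.

**Result 5.** *As $\eta\to0$, $\ \sup P/P_0\to1$, where the supremum is over all environments, including those that depend on $\eta$.*

The adiabatic probability is therefore an asymptotic upper bound including its prefactor, uniformly in the coupling.

*Derivation.* We work at $x_+$, the other end being the same. Fix a small $\delta>0$. The uniform Airy approximation at a simple turning point [12] gives, for $E-\delta\le E'\le E$,

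$$w_+(E')=\ell^{-1}\mathcal A(\xi)\,[1+o(1)],\qquad \mathcal A=\frac{{\rm Bi}'+i{\rm Ai}'}{{\rm Bi}+i{\rm Ai}} .$$

Here $\ell>0$ is of order $\eta^{2/3}$, and $\xi\ge0$ vanishes at $E'=E$.

We have $\arg\mathcal A(0)=-\pi/3$ and $\cot|\arg\mathcal A|=\frac\pi2({\rm Ai}^2+{\rm Bi}^2)'$, which increases for $\xi\ge0$. Also $|\mathcal A|$ is bounded away from zero. In particular $\nu_\pm(E)>0$ for small $\eta$, so (A) follows from (10).

The same approximation gives $w_-(x_+;E)=\ell^{-1}|\mathcal A(0)|[1+o(1)]$. So at $x_+$,

$$G'=\frac{w_--w_+}{w_-+w_+}\to\frac i{\sqrt3},$$

while ${\rm Re}\,G$ is of order $\ell$. It follows that $b_0(x_+)=o(\ell^{-1})$ and, by (8) and (9), that $\sinh\sigma_+^0\to1/\sqrt3$.

For $E'\le V(\infty)$, the number $w_+(E')$ is real and at least of order $1/\eta$, by (10).

For $V(\infty)<E'\le E-\delta$, normalize $|\phi_+|^2+\eta^2|\phi_+'|^2=1$ at $x_+$. The quantity

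$$\eta^2|\phi_+'|^2-(V-E')|\phi_+|^2$$

has derivative $-V'|\phi_+|^2\ge0$. It is $O(1)$ at $x_+$, and also at infinity by current conservation. Hence $\int|\phi_+|^2=O(1)$ on a fixed forbidden interval just to the right of $x_+$, on which $V'<0$. The growing WKB component of $\phi_+$ there must have an exponentially small coefficient. So $\eta w_+(E')=\sqrt{E-E'}+o(1)$.

Altogether $|\arg[w_+(E')-b_0]|\le\pi/3+o(1)$, uniformly for $E'\le E$. Thus (11) holds with $b=b_0$ and $\sigma_\pm=\sigma_\pm^0-o(1)$. Result 1 and Eq. (9) give $\lambda_1\ge\lambda_0-o(1)$, with an error that depends only on $V$ and $E$. The choice $h=0$ gives $P=P_0$. ∎

### Excited environments

Initially excited environments were left open in Ref. [3]. Results 1 and 2 already cover them, since $f$ is arbitrary. Under (A) and (B), no initial excitation can do better than handing all its energy to an uncoupled particle.

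For a thermal environment, the flux is the Boltzmann average of the cumulative probability $\mathcal N(E)=\sum_jT_j$. Whenever (11) holds, with $s_1>0$ and ${\rm sech}^2s_1\le2/3$,

$$\mathcal N(E)\le\sum_j{\rm sech}^2s_j . \tag{23}$$

Indeed, $F={\rm sech}^2$ is convex and decreasing on $[s_1,\infty)$, and $\lambda_1\ge s_1$. Hence

$$\sum_{j\le m}[F(s_j)-F(\lambda_j)]\ge\sum_{j\le m}|F'(\lambda_j)|\,(\lambda_j-s_j).$$

The weights $|F'(\lambda_j)|$ decrease with $j$. Summation by parts and (12), applied to each initial set of eigenchannels, show that the right side is nonnegative. Taking the supremum over the finite-dimensional spaces of incident amplitudes gives (23).

For the rectangular barrier we may take $s_j=\int_0^a\sqrt{\beta^2+\varepsilon_j}\,dx$. The bounds (12) and (23) are then attained. Take $h={\rm diag}(\varepsilon_j)$ on $I$ and $h_\pm={\rm diag}(E-\beta^2-\varepsilon_j)$, with finitely many constants $0\le\varepsilon_j\le E-\beta^2$. Each channel is then matched at both ends and has $\lambda_j=s_j$.

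## VI. Conclusions and discussions

We have shown that the suppression of tunneling by all environments is a property of the barrier, decided by the two conditions (A) and (B). When they hold, the created quanta act as an additional barrier through the exact inequality (17). This proves the conclusion of Ref. [3], without its approximations, for the parabolic barrier and for the rectangular barrier with $E\le V_0/2$. For the rectangular barrier with $E>V_0/2$, the general statement that particle creation suppresses tunneling is false, by (22). The exact ceiling there is (19).

We close with three comments on the scope.

The coupling was frozen outside a finite interval. A statement about all environments cannot avoid such a restriction, because (A) fails once the interval contains a sign change of ${\rm Re}\,G$.

For $E>V_0/2$ we have not determined whether the particular linear profile (2) always reduces the probability. Equation (21) proves this only when the rise of the zero-point energy is large enough.

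Finally, we have treated stationary transmission. The decay of a metastable state has a complex energy and a different boundary condition on the inner side, and it requires a separate analysis.
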